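# Total Termination Is Modular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ordered completion and superposition use reduction orders that are total on ground terms. We prove that any two such orders over disjoint countable signatures have a common extension of the same kind. Hence total termination is modular, which solves Problem 86 of the RTA list of open problems (Zantema, 1995). We also determine exactly which symbols two finite signatures may share, and for which cardinalities of disjoint signatures modularity holds. Finally, we show that ground totality cannot be dropped: ordered completion and superposition are incomplete for a weighted path order that lacks it, even though the order contains a finite canonical system for the input.

## 1. Introduction

A *reduction order* is a well-founded strict order on terms that is closed under contexts and substitutions. It is *ground total* if any two distinct ground terms are comparable. A rewrite system is *totally terminating* if some ground-total reduction order orients all its rules [18]. As usual, a constant is added to the signature if there is none.

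The completeness theorems for ordered completion [2] and superposition [3] assume a ground-total order. For this reason Saito and Hirokawa [13] ask when their semantic and weighted path orders are ground total, and they give a sufficient condition. We answer two general questions behind theirs: whether ground-total orders can be combined, and whether they are needed.

### Previous results

**Combination.** Termination is not preserved by unions of systems over disjoint signatures [16], whereas simple termination is [11]. Ferreira and Zantema [7] proved that total termination is preserved *provided one of the two systems is non-duplicating*. This means that no rule has more occurrences of a variable on the right than on the left.

Whether the proviso can be removed is Problem 86 of the RTA list [12], where it is still listed as open:

> Is the union of two totally terminating rewrite systems, which do not share any symbols, totally terminating?

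Baader [1] combines ground-total orders under a different requirement, namely compatibility with equational theories.

**Necessity.** Ordered completion finds a finite canonical system whenever one exists inside the given order, provided the order has a ground-total extension [2]. Devie [6] removed the proviso for linear equations, using a modified deduction rule; see [8] for both results. Bofill, Godoy, Nieuwenhuis and Rubio [4] handled arbitrary reduction orders using ordered paramodulation, which performs more inferences than superposition. To my knowledge it had not been settled whether standard ordered completion needs the proviso.

### New results

**Theorem A.** *Let $F_1,F_2$ be countable signatures, each containing a constant, whose intersection is a finite, possibly empty, set of constants. Let $>_1$ and $>_2$ be ground-total reduction orders over $F_1$ and $F_2$ that agree on the shared constants. Then some ground-total reduction order over $F_1\cup F_2$ contains both $>_1$ and $>_2$.*

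*In particular, the union of two totally terminating systems over disjoint countable signatures is totally terminating.*

The extension preserves all inequalities between terms *with variables*, including duplicating ones. For finite disjoint signatures, ground terms can be compared in it using quadratically many calls to $>_1$ and $>_2$ (Proposition 4).

The next two theorems give the exact limits of modularity. Shared symbols need not be constructors.

**Theorem B.** *For a finite signature $F_0$ the following are equivalent.*

1. *Whenever $R_1,R_2$ are totally terminating systems over finite signatures with intersection $F_0$, the union $R_1\cup R_2$ is totally terminating.*
2. *$F_0$ is empty, or consists of one constant, or consists of one unary symbol.*

*Moreover, suppose two finite signatures share exactly a constant $0$ and a unary symbol $s$. Then ground-total reduction orders over them have a common ground-total extension whenever $0$ is the least ground term in both.*

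**Theorem C.** *Let $\kappa_1\le\kappa_2$ be cardinals. Total termination is preserved by all unions over disjoint signatures of sizes $\kappa_1$ and $\kappa_2$ if and only if $\kappa_1$ is finite or $\kappa_2$ is countable.*

**Theorem D.** *There are a set $E$ of six equations, an equivalent finite canonical system $R$, and a reduction order ${>}\supseteq R$ with the subterm property, such that:*

1. *Ordered completion with $>$ stops on $E$ with a system that is not ground complete. In particular, it does not find $R$.*
2. *$E$ together with two ground disequations is unsatisfiable, but is closed under the superposition calculus up to tautologies.*

*The order can be chosen to be a weighted path order with a total precedence, and hence a monotonic semantic path order.*

The idea for Theorem A is to interleave two well-ordered interpretations so that each is cofinal in the result. Each function symbol then rounds its arguments into its own interpretation. Rounding destroys strict monotonicity, and a weighted path order restores it.

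## 2. Models

A *system* over a signature $F$ is any set of pairs $\ell\to r$ of terms. Thus a reduction order is itself a system. We write $T(F)$ for the set of ground terms.

Suppose $F$ has a constant. A well-order $\succ$ on $T(F)$ that is closed under contexts induces a ground-total reduction order: put $u>v$ if $u\sigma\succ v\sigma$ for all ground substitutions $\sigma$. So $R$ is totally terminating exactly when some such well-order orients all ground instances of $R$.

Consider an $F$-algebra whose carrier is non-empty and linearly ordered.

- It is **weak** if every operation is weakly monotone and satisfies $f(a_1,\dots,a_n)\ge a_j$ for all $j$.
- It is **strict** if every operation is strictly monotone in each argument and satisfies $f(a_1,\dots,a_n)>a_j$ for all $j$.

A **model** of $R$ is a *well-ordered* weak algebra in which $\ell>r$ holds for every rule $\ell\to r$ of $R$ and every assignment. We write $[t]$ for the value of a ground term $t$.

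A well-order on $T(F)$ that is closed under contexts makes $T(F)$ a strict algebra, because $t\succ C[t]$ would give $t\succ C[t]\succ C[C[t]]\succ\cdots$. So every totally terminating system has a strict model on $T(F)$. We call it a *term model*.

The next lemma is known [15, 19]. For bounded arities it is the ground totality of the weighted path order [17], proved in [13, §3.5]. We include a short proof for arbitrary signatures. It uses the standard fact that the lexicographic path order (LPO) of a well-ordered precedence, on symbols of fixed arities, is a well-order on ground terms and is closed under contexts [14, Ch. 6].

**Lemma 1.** *A system is totally terminating if and only if it has a model.*

*Proof.* One direction was shown above. For the other, let $A$ be a model and well-order $F$. Introduce a symbol $f_a$ for each $f\in F$ and $a\in A$. Well-order these symbols by comparing $a$ first and $f$ second.

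For a ground term $t=f(t_1,\dots,t_n)$ put $\hat t=f_{[t]}(\hat t_1,\dots,\hat t_n)$. Define $u\succ v$ by $\hat u>_{\rm lpo}\hat v$. This is a well-order, since $t\mapsto\hat t$ is injective.

Every label in $\hat v$ is at most $[v]$. So if $[u]>[v]$, the root of $\hat u$ exceeds every symbol of $\hat v$, and therefore $u\succ v$. It follows that $\succ$ orients all ground instances of the rules. It also follows that $u\succ v$ implies $[u]\ge[v]$.

Finally, let $u\succ v$, and put $u'=f(\dots,u,\dots)$ and $v'=f(\dots,v,\dots)$. Then $[u']\ge[v']$. If the inequality is strict, then $u'\succ v'$ as above. Otherwise the labelled versions of $u'$ and $v'$ are $\hat u$ and $\hat v$ in the same context, and again $u'\succ v'$. ∎

A model extends to any larger signature: interpret new constants arbitrarily and other new symbols by $\max$. So total termination does not depend on the ambient signature.

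By adding private symbols, we assume in all positive results below that **each signature contains a constant and a non-constant symbol**. A strict algebra then has no greatest element.

## 3. Gluing two models

Let $R_i$ be a system over $F_i$ for $i=1,2$, and put $F_0=F_1\cap F_2$. A *retraction* of a linear order $L$ onto a subset $A$ is a weakly monotone map $L\to A$ that is the identity on $A$.

**Lemma 2 (gluing).** *For $i=1,2$, let $A_i$ be a strict model of $R_i$. Let $L$ be a well-order containing $A_1$ and $A_2$ as suborders, with retractions $\rho_i:L\to A_i$. Suppose each $f\in F_0$ has a weakly monotone interpretation $f_L$ on $L$ such that, for $i=1,2$,*

$$\rho_i\big(f_L(x_1,\dots,x_n)\big)=f_{A_i}(\rho_ix_1,\dots,\rho_ix_n).\tag{1}$$

*Then $R_1\cup R_2$ is totally terminating.*

*Proof.* For $f\in F_i\setminus F_0$ define

$$f_L(x_1,\dots,x_n)=f_{A_i}(\rho_ix_1,\dots,\rho_ix_n).$$

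All operations on $L$ are now weakly monotone, and (1) holds for all $f\in F_i$. In other words, $\rho_i$ is a homomorphism of $F_i$-algebras.

Since $L$ is linear and $\rho_i$ is weakly monotone,

$$\rho_ix>\rho_iy\quad\text{implies}\quad x>y.\tag{2}$$

For $f\in F_i$, strictness of $A_i$ and (1) give $\rho_i(f_L(x_1,\dots,x_n))>\rho_ix_j$. Hence $f_L(x_1,\dots,x_n)>x_j$ by (2), and $L$ is a weak algebra.

Let $\ell\to r\in R_i$, and let $\nu$ be an assignment into $L$. The homomorphism $\rho_i$ maps the values of $\ell$ and $r$ under $\nu$ to their values in $A_i$ under $\rho_i\circ\nu$. In $A_i$ the value of $\ell$ is greater. By (2) it is greater in $L$ as well.

So $L$ is a model of $R_1\cup R_2$, and Lemma 1 applies. ∎

**Lemma 3 (interleaving).** *Let $A_1,A_2$ be strict models of $R_1,R_2$ with the same cofinality. Suppose $F_0$ consists of $k\ge0$ constants, whose values satisfy $c_1<\dots<c_k$ in both models. Then $R_1\cup R_2$ is totally terminating.*

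*Proof.* First let $k=0$, and take the carriers to be disjoint. Their common cofinality $\kappa$ is infinite. Choose strictly increasing cofinal sequences $(m^i_\alpha)_{\alpha<\kappa}$ in $A_i$. The *level* of $a\in A_i$ is the least $\alpha$ with $a\le m^i_\alpha$.

The elements of $A_i$ of level $\alpha$ form an interval $A_{i,\alpha}$ with greatest element $m^i_\alpha$. Form the ordered sum

$$L=\sum_{\alpha<\kappa}\,(A_{1,\alpha}+A_{2,\alpha}).\tag{3}$$

This is a well-order in which both $A_i$ are cofinal suborders. Hence

$$\rho_i(x)=\min\{a\in A_i: a\ge x\}$$

is defined for every $x\in L$ and is a retraction. Apply Lemma 2.

If $k>0$, identify the two values of each $c_j$. Below $c_1$, and between consecutive shared constants, place the elements of $A_1$ before those of $A_2$. Interleave the two final segments above $c_k$ as in (3). Again both $A_i$ are cofinal suborders of a well-order. The same formula defines retractions, and they fix every $c_j$. So (1) holds and Lemma 2 applies. ∎

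**Proof of Theorem A.** Take $R_i={>_i}$. Their term models are countable and have no greatest element, so both have cofinality $\omega$. They order the shared constants in the same way. By Lemma 3, ${>_1}\cup{>_2}$ is totally terminating, which is the assertion. ∎

**Proposition 4.** *Fix finite disjoint signatures $F_1,F_2$, each with a constant and a non-constant symbol. The order in Theorem A can be chosen so that ground terms of total size $N$ are compared in polynomial time with $O(N^2)$ queries to $>_1$ and $>_2$. Each query compares two ground terms given as directed acyclic graphs of size $O(N)$.*

*Proof.* Let $A_i$ be $T(F_i)$ ordered by $>_i$. Let $m^i_n$ be its greatest term of height at most $n$, where constants have height $0$. Then $m^i_{n+1}$ is the greatest of the terms $f(m^i_n,\dots,m^i_n)$ with $f$ non-constant. These sequences are strictly increasing and cofinal, so we may use them in (3). The level of a term is at most its height.

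In Lemma 2, use the following retractions, which round down where possible:

- $\rho_1$ maps $A_{2,n}$ to $m^1_n$;
- $\rho_2$ maps $A_{1,n+1}$ to $m^2_n$, and maps $A_{1,0}$ to $\min A_2$, which is a constant.

Neither map increases height. By induction, the height of $[t]$ is at most that of $t$.

If the root of $t$ is in $F_i$, then $[t]$ arises from $t$ by replacing each maximal subterm with root outside $F_i$ by some $m^i_n$ or by a constant. So $[t]$ has $O(|t|)$ distinct subterms.

Computing all $m^i_n$ for $n\le N$ takes $O(N)$ queries. Computing the values and levels of all subterms bottom-up takes $O(N^2)$ queries, as does comparing these values pairwise in $L$. The LPO comparison of Lemma 1 then takes polynomial time by dynamic programming. ∎

## 4. Shared symbols

A shared unary symbol $s$ requires retractions that commute with $s$. For the given models these may not exist. For example, one $s$-orbit may be cofinal in $A_1$ while every $s$-orbit is bounded in $A_2$. We therefore enlarge both models first.

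We use Kruskal's theorem [10]: in every infinite sequence of finite ordered trees with well-quasi-ordered labels, some tree embeds homeomorphically into a later one. Its use to obtain well-foundedness follows Dershowitz [5].

**Lemma 5 (stretching).** *Let $F$ be finite, let $A$ be a term model of $R$, and let $\kappa$ be an uncountable cardinal. Then $R$ has a strict model of order type $\kappa$ that contains $A$ as a subalgebra and as an initial segment.*

*Proof.* Let $\Gamma$ be the first-order theory stating that $<$ is a linear order, that the algebra is strict, and that $\ell>r$ for all rules of $R$. It does not assert well-foundedness. Its axioms are universal, so they are preserved by substructures and by unions of chains.

We build a chain $(B_\alpha)_{\alpha\le\kappa}$ of structures satisfying $\Gamma$. Start with $B_0=A$ and take unions at limits.

Suppose $B_\alpha$ is given. It has no greatest element, so every finite subset of

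$$\Gamma\ \cup\ \mathrm{Diagram}(B_\alpha)\ \cup\ \{y>b: b\in B_\alpha\}$$

is satisfiable in $B_\alpha$. By compactness, some extension of $B_\alpha$ satisfies $\Gamma$ and has an element $y_\alpha$ above all of $B_\alpha$. Let $B_{\alpha+1}$ be the subalgebra generated by $B_\alpha\cup\{y_\alpha\}$.

Put $B=B_\kappa$. It is generated by the increasing sequence $Y=(y_\alpha)_{\alpha<\kappa}$.

*$B$ is well-ordered.* Order the labels $F\cup Y$ by equality on $F$ and by the well-order on $Y$. This is a well-quasi-order because $F$ is finite. A term $u$ over these labels embeds into a term $v$ exactly when one of the following holds:

- $u$ embeds into an argument of $v$;
- $u$ and $v$ have the same root in $F$, and each argument of $u$ embeds into the corresponding argument of $v$;
- $u=y_\alpha$ and $v=y_\beta$ with $\alpha\le\beta$.

In each case $[u]\le[v]$, by induction and strictness of $B$. Kruskal's theorem therefore excludes an infinite descending sequence in $B$.

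*$B$ has order type $\kappa$.* Each element of $B_{\alpha+1}\setminus B_\alpha$ is the value of a term containing $y_\alpha$, and so is at least $y_\alpha$. Hence every $B_\alpha$ is an initial segment of $B$. For $\alpha<\kappa$ these segments have size at most $\max(\aleph_0,|\alpha|)<\kappa$, and they exhaust $B$. Since $|B|\ge\kappa$, the order type is $\kappa$. ∎

### Proof of Theorem B

**(2) implies (1).** Theorem A covers the empty signature and a single constant. So let $F_0=\{s\}$ with $s$ unary. By Lemma 5, $R_i$ has a strict model $A_i$ of order type $\omega_1$. Define $z^i_\alpha\in A_i$ for $\alpha<\omega_1$ by

$$z^i_0=\min A_i,\qquad z^i_{\alpha+1}=s_{A_i}(z^i_\alpha),\qquad z^i_\lambda=\sup_{\alpha<\lambda}z^i_\alpha\quad(\lambda\text{ a limit}).$$

The suprema exist because countable subsets of $\omega_1$ are bounded. The sequence is strictly increasing, continuous and unbounded. So every other element of $A_i$ lies in exactly one of the possibly empty gaps

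$$G^i_\alpha=\{x\in A_i: z^i_\alpha<x<z^i_{\alpha+1}\}.$$

By strict monotonicity, $s_{A_i}$ maps $G^i_\alpha$ into $G^i_{\alpha+1}$.

Identify $z^1_\alpha$ with $z^2_\alpha$, call the result $z_\alpha$, and form the well-order

$$L=\sum_{\alpha<\omega_1}\big(\{z_\alpha\}+G^1_\alpha+G^2_\alpha\big).$$

It contains $A_1$ and $A_2$ as suborders. The maps $s_{A_1}$ and $s_{A_2}$ agree on the points $z_\alpha$, so their union is a map $s_L$ on $L$. It sends the $\alpha$-th summand into the $(\alpha+1)$-th and preserves the order within it. Hence $s_L$ is monotone.

Let $\rho_i$ be the identity on $A_i$, and put

$$\rho_1(x)=z_{\alpha+1}\quad(x\in G^2_\alpha),\qquad\qquad\rho_2(x)=z_\alpha\quad(x\in G^1_\alpha).$$

Each map collapses intervals onto adjacent points, so both are retractions. They also satisfy (1):

- on $A_i$, equation (1) for $\rho_i$ is immediate;
- for $x\in G^2_\alpha$ we have $\rho_1(s_Lx)=z_{\alpha+2}=s_{A_1}(\rho_1x)$;
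- for $x\in G^1_\alpha$ we have $\rho_2(s_Lx)=z_{\alpha+1}=s_{A_2}(\rho_2x)$.

Lemma 2 now shows that $R_1\cup R_2$ is totally terminating.

**The statement about $0$ and $s$.** Apply the same construction to the two orders and their term models. The term model is an initial segment of $A_i$, so $0$ has the value $z_0$ in both $A_i$. Putting $0_L=z_0$ gives (1) for $0$ as well.

**(1) implies (2).** If (2) fails, one of the rows below applies. The symbols $p,q,a$ are fresh. In the last row, $w=f(x,\dots,x)$, $u=f(w,x,\dots,x)$ and $v=f(x,\dots,x,w)$.

| $F_0$ contains | $R_1$ | $R_2$ |
|---|---|---|
| two constants $b,c$ | $p(b)\to p(c)$ | $q(c)\to q(b)$ |
| two unary symbols $s,t$ | $p(s(x))\to p(t(x))$ | $q(t(x))\to q(s(x))$ |
| a constant $c$ and a unary $s$ | $p(c)\to p(s(a))$ | $q(s(x))\to q(c)$ |
| $f$ of arity at least 2 | $p(u)\to p(v)$ | $q(v)\to q(u)$ |

The first row is Zantema's example [18]. Each single rule is oriented by an LPO with a total precedence. For $q(v)\to q(u)$, compare arguments from right to left.

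In each row the union has ground instances $p(u_0)\to p(v_0)$ and $q(v_0)\to q(u_0)$. A ground-total reduction order orienting both would satisfy $u_0>v_0$ and $v_0>u_0$, which is impossible. ∎

## 5. Proof of Theorem C

### The positive cases

If both signatures are countable, use Theorem A.

Suppose instead that $F_1$ is finite. Let $\kappa$ be the cofinality of a term model of $R_2$; it is an infinite regular cardinal. Then $R_1$ also has a strict model of cofinality $\kappa$. Take a term model if $\kappa=\omega$, and use Lemma 5 otherwise. Lemma 3 completes the proof.

### The counterexample

Signatures can be padded with unused symbols, so it suffices to treat sizes $\aleph_0$ and $\aleph_1$. We construct two systems that force their models to have cofinality $\omega$ and $\omega_1$, respectively.

We use two observations. First, for a weakly monotone operation $H$ on a linear order,

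$$H(u_1,\dots,u_k)>H(v_1,\dots,v_k)\quad\text{implies}\quad u_j>v_j\text{ for some }j.\tag{4}$$

Second, for natural numbers $e,n$, the function $\varphi_n(e)=\max(e,2e-n)$ satisfies

$$\max\big(n+1,\varphi_n(e)\big)>\max\big(e,\varphi_{n+1}(e)\big).\tag{5}$$

Indeed, the right side is $e$ if $e\le n$, and is $2e-n-1$ otherwise.

**The system $R_1$** has the rules

$$h(c_n,f_n(x))\to h(x,f_{n+1}(x))\qquad(n<\omega).$$

By (5), it has the model on $\omega$ with $h=\max$, $c_n=n+1$ and $f_n=\varphi_n$.

*In every model of $R_1$, each element $y$ lies below some $c_n$.* Otherwise (4) gives $f_0(y)>f_1(y)>\cdots$.

**The system $R_2$** uses a binary symbol $k$, constants $d_\xi$, and unary symbols $g_n$, $p_\xi$, $q_{\xi,n}$, for $\xi<\omega_1$ and $n<\omega$. Write $K(t_1,\dots,t_m)$ for $k(t_1,k(t_2,\dots,k(t_{m-1},t_m)\dots))$. The rules are:

- (a) $d_\eta\to d_\xi$, for $\xi<\eta$;
- (b) $k(g_{n+1}(x),q_{\xi,n}(x))\to k(p_\xi(x),q_{\xi,n+1}(x))$, for all $\xi$ and $n$;
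- (c) $K(d_{\xi_{n+1}},p_{\xi_0}(x),\dots,p_{\xi_{n+1}}(x))\to K(x,g_n(x),\dots,g_n(x))$, for all $n$ and $\xi_0<\dots<\xi_{n+1}$, with $n+3$ arguments on each side.

We give a model on $\omega_1$. For each $x<\omega_1$, choose a map $e_x:\omega_1\to\omega$ that is injective on the countable set $\{\xi:\xi<x\}$. Using ordinal arithmetic, put $k=\max$, $d_\xi=\omega(\xi+1)$, and

$$g_n(x)=\omega x+n,\qquad p_\xi(x)=\omega x+e_x(\xi),\qquad q_{\xi,n}(x)=\omega x+\varphi_n(e_x(\xi)).$$

Each unary operation maps $x$ into the interval $[\omega x,\omega(x+1))$, so this is a weak algebra. Rules (a) clearly decrease, and rules (b) decrease by (5).

In (c), the right side has value $\omega x+n$. If $x\le\xi_{n+1}$, then $d_{\xi_{n+1}}$ is larger. Otherwise the $n+2$ numbers $e_x(\xi_j)$ are distinct, so one of them exceeds $n$. Thus rules (c) decrease too.

*In every model of $R_2$, each element $y$ lies below some $d_\xi$.* Suppose $y\ge d_\xi$ for all $\xi$. For each $\xi$, the sequence $(q_{\xi,n}(y))_n$ is not strictly decreasing. So (b) and (4) give some $n$ with $g_n(y)>p_\xi(y)$. There are uncountably many $\xi$, so one $n$ works for infinitely many of them. Choose $n+2$ of these. In the corresponding rule (c), evaluated at $y$, no argument on the left exceeds the corresponding argument on the right. This contradicts (4).

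**The union has no model.** In such a model, each $c_n$ would lie below some $d_{\xi_n}$. Choose $\eta<\omega_1$ above all the $\xi_n$. By (a), $d_\eta$ exceeds every $c_n$, contradicting the property of $R_1$.

By Lemma 1, $R_1$ and $R_2$ are totally terminating and their union is not. ∎

**Remark.** The unary case of Theorem B fails for countably infinite signatures. Replace $c_n$ by $s^{n+1}(a)$ in $R_1$. As the second system take $\{g(x)\to s^n(x):n<\omega\}$, which an LPO orients. In a model of the union, $g(a)$ would exceed every $s^{n+1}(a)$, which is impossible.

## 6. Ground totality cannot be dropped

Let $\ell_1\approx r_1$ and $\ell_2\approx r_2$ be variable-disjoint variants of equations, each read in either direction. Let $\mu$ be a most general unifier of $\ell_1$ and a non-variable subterm $\ell_2|_p$. The equation $(\ell_2[r_1]_p\approx r_2)\mu$ is an *extended critical pair* if neither $r_1\mu>\ell_1\mu$ nor $r_2\mu>\ell_2\mu$.

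Ordered completion adds extended critical pairs, deletes trivial equations, and rewrites with decreasing instances of equations.

On unit clauses, every inference of the superposition calculus is of one of two kinds. Either it has the form above, with $\ell_2\approx r_2$ possibly replaced by a disequation, or it derives the empty clause from a disequation whose sides unify.

**Proof of Theorem D.** Let $E$ consist of $a\approx b$ and the following five rules $S$, read as equations:

$$f(x,x)\to g(x),\qquad g(a)\to h(f(a,b)),\qquad g(b)\to h(f(a,b)),$$

$$k(x,x)\to a,\qquad k(x,h(x))\to c.$$

The two rules for $k$ come from Huet's non-confluent system without critical pairs [9]. Let $R$ be the system

$$a\to c,\qquad b\to c,\qquad f(x,x)\to g(x),\qquad h(g(c))\to g(c),$$

$$k(x,x)\to c,\qquad k(x,h(x))\to c.$$

*The order.* Put $U=\{1,2\}$, and consider pairs $(X,m)$ with $X\subseteq U$ and $m$ a positive integer. Write $(X,m)\ge(Y,n)$ if $X\supseteq Y$ and $m\ge n$. Write $(X,m)>(Y,n)$ if in addition $m>n$. Let $\beta(\emptyset)=1$, and let $\beta(X)=5$ for $X\ne\emptyset$. Interpret

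$$a=(\{1\},2),\qquad b=(\{2\},2),\qquad c=(\emptyset,1),$$

$$g(X,m)=(U,\,m+\beta(X)),\qquad h(X,m)=(U,\,m+1),$$

$$f((X,m),(Y,n))=(U,\,m+n+\beta(X\cap Y)),\qquad k((X,m),(Y,n))=(U,\,m+n+1).$$

This partial order is well-founded. Every operation is monotone for both $\ge$ and $>$, and its value exceeds each argument. So the algebra induces a reduction order with the subterm property.

This order contains $S\cup R$. The terms $g(a)$ and $g(b)$ have value $(U,7)$, while $h(f(a,b))$ has value $(U,6)$. The rule for $f$ decreases because $2m+\beta(X)>m+\beta(X)$. The remaining rules are immediate.

The weighted path order given by this algebra and any total precedence contains this order and is again a reduction order with the subterm property [17; 13, §3.2]. It is also a monotonic semantic path order [13, §3.3]. The rest of the proof works for every reduction order $>$ containing $S\cup R$.

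*$R$ is canonical and equivalent to $E$.* It is terminating and interreduced. Its only non-trivial critical pair is $k(g(c),g(c))\approx c$, which is joinable. The two sides of each equation of $E$ have the same $R$-normal form.

Conversely, put $w=f(a,b)$. In the theory of $E$,

$$w=f(a,a)=g(a)=h(w),\qquad\text{and so}\qquad a=k(w,w)=k(w,h(w))=c.$$

Hence $b=c$, $k(x,x)=c$ and $g(c)=w$. The last equation gives $h(g(c))=g(c)$. So all rules of $R$ hold in $E$.

*The constants $a$ and $b$ are incomparable.* If $a>b$, then

$$g(b)>h(f(a,b))>h(f(b,b))>h(g(b)).$$

This is impossible in a reduction order. The case $b>a$ is symmetric. So the decreasing instances of $E$ are exactly the instances of $S$.

*$E$ is saturated.* The only sides that can take part in an extended critical pair are $a$, $b$ and the left sides of $S$. The terms $k(x,x)$ and $k(y,h(y))$ do not unify. The overlap of a side with itself at the root gives a trivial equation. The only other overlaps are $a$ inside $g(a)$ and $b$ inside $g(b)$. They give

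$$g(b)\approx h(f(a,b))\qquad\text{and}\qquad g(a)\approx h(f(a,b)),$$

which are already in $E$. Moreover, no equation of $E$ can be simplified by another.

Ordered completion therefore stops with the rules $S$ and the equation $a\approx b$. But $a$ and $c$ are distinct normal forms that are equal in $E$. This proves part 1.

For part 2, the set $E\cup\{a\not\approx c,\ b\not\approx c\}$ is unsatisfiable. Superposition into either disequation can only use $a\approx b$, and it produces the other disequation. Neither disequation has unifiable sides. So the set is closed under the calculus up to tautologies. ∎
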